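# The lifespan of the adiabatic invariant for semilinear wave equations with slowly varying coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the cubic wave equation on a box, with coefficients varying on the time scale $\varepsilon^{-1}$ and data of size $\varepsilon$ in the energy space. In dimensions two and three, Gauckler, Hairer and Lubich proved that the action is nearly conserved up to time $\varepsilon^{-3+\delta}$. We extend this to time $\varepsilon^{-3-\theta}$ on every box, with an absolute $\theta>0$ and no non-resonance condition. On rational boxes, including the square and the cube, we reach $\varepsilon^{-7/2+\delta}$. We also show that conservation for all powers of $\varepsilon^{-1}$ is false: on almost every box there are analytic coefficients for which the action grows from $O(\varepsilon^2)$ to $1$ in polynomial time. In dimension one, analytic coefficients give conservation for exponentially long times.

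## 1. Introduction

Let $Q=\prod_{i=1}^d(0,\ell_i)$ with $d\le3$. We consider real solutions of

$$u_{tt}=c(\varepsilon t)^2\Delta u+a(\varepsilon t)u^3,\qquad u|_{\partial Q}=0,\qquad \|\nabla u(0)\|+\|u_t(0)\|\le B\varepsilon, \tag{1.1}$$

with $(u,u_t)$ continuous in $H_0^1\times L^2$. Here $\|\cdot\|$ is the $L^2$ norm. The functions $a,c$ and each of their derivatives are bounded on $[0,\infty)$, and $c\ge c_0>0$. The *action* is

$$I(t)=\frac{1}{2c(\varepsilon t)}\Big(\|u_t\|^2+c(\varepsilon t)^2\|\nabla u\|^2\Big),\qquad I(0)=O(\varepsilon^2).$$

### Previous results

Gauckler, Hairer and Lubich [1] proved, for every $N$ and small $\varepsilon$, that

$$|I(t)-I(0)|\le C_N\varepsilon^3\quad\text{for }t\le\varepsilon^{-N}\qquad(d=1), \tag{1.2}$$

$$|I(t)-I(0)|\le C_N(\varepsilon^3+t\varepsilon^{5-1/N})\quad\text{for }t\le\kappa_N\varepsilon^{-3+1/N}\qquad(d=2,3). \tag{1.3}$$

To my knowledge, these are the best known results for (1.1). The obstacle identified in [1] is the presence of almost-resonances among infinitely many frequencies. For finitely many frequencies, conservation results for arbitrary powers of $\varepsilon^{-1}$ hold without non-resonance conditions [2, 3], but their constants depend on the number of frequencies.

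### New results

In Theorems 1, 2 and 4, $\varepsilon$ is sufficiently small, and the constants are independent of $\varepsilon$, $t$ and the data satisfying (1.1).

**Theorem 1 (every box).** Let $d\in\{2,3\}$ and $0<\delta\le\frac12$. There is $\theta>0$, depending only on $\delta$, such that on every box the solution of (1.1) exists for $t\le\varepsilon^{-3-\theta}$ and satisfies there

$$|I(t)-I(0)|\le C\min\big\{\varepsilon^3+t\varepsilon^5,\ \varepsilon^{3-\delta}+t\varepsilon^{5+2\theta}\big\}\le C'\varepsilon^{2+\theta}.$$

The constants and the threshold for $\varepsilon$ are uniform for side lengths in a compact subset of $(0,\infty)$.

This improves both the time scale and the error in (1.3), under the same hypotheses.

**Theorem 2 (rational boxes).** Let $d\in\{2,3\}$ and $0<\delta\le\frac12$. Suppose that all ratios $\ell_i^2/\ell_k^2$ are rational. Then the solution exists for $t\le\varepsilon^{-7/2+\delta}$ and satisfies there

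$$|I(t)-I(0)|\le C\big(\varepsilon^3+t\varepsilon^{11/2-\delta/2}\big).$$

**Theorem 3 (breakdown in polynomial time).** Let $d\in\{2,3\}$ and $c\equiv1$. For almost every $(\ell_1,\dots,\ell_d)$ there is a real function $a$, bounded and holomorphic on $|\operatorname{Im}\tau|<1$, with the following property. Along a sequence $\varepsilon\to0$, problem (1.1) with $B=3$ has solutions such that

$$I(T)\ge1\qquad\text{for some }T\le\varepsilon^{-10^5}.$$

Thus (1.2) has no analogue in dimensions two and three. The supremum of the exponents $N$ for which the action is nearly conserved up to time $\varepsilon^{-N}$ on all boxes is finite and strictly larger than $3$.

**Theorem 4 (dimension one).** Let $d=1$. Suppose that $a,c$ extend to bounded holomorphic functions on $\Sigma_r=\{\tau\in\mathbb C:\operatorname{dist}(\tau,[0,\infty))<r\}$ for some $r>0$. Then, for some $\kappa>0$, the solution exists and satisfies $|I(t)-I(0)|\le C\varepsilon^3$ for $t\le e^{\kappa/\varepsilon}$.

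The optimal exponents for $d=2,3$ remain open. The proof of Theorem 1 gives no numerical value of $\theta$, and the exponent $10^5$ has not been optimized. The proof of Theorem 3 does not cover rational boxes.

### Methods

The idea of changing frequencies so that almost-resonances become exact comes from [2, 3]. The main new step for Theorem 1 is to do this for polynomially many frequencies at once (Lemma 7). Theorem 2 refines the classical conjugation argument for sums of square roots (see, for example, [4]) by a lattice count. Theorem 3 uses resonant pulses, as in quantum control [5], to move energy along a chain of modes, in the spirit of [6]. Theorem 4 applies Neishtadt's averaging scheme [7]; see also [8]. That scheme is mentioned in [1] as a possible route to (1.2).

## 2. A modified energy

### Removing the wave speed

We use the Liouville transformation. Put

$$s=\int_0^tc(\varepsilon t')\,dt',\qquad h(\varepsilon s)=c(\varepsilon t)^{1/2},\qquad u=\frac{\varepsilon w}{h(\varepsilon s)}.$$

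Then $s\asymp t$, and the function $h$ does not depend on $\varepsilon$. With a dot denoting $\partial_s$, we have $u_t=\varepsilon(h\dot w-\varepsilon h'w)$ and $u_{tt}=\varepsilon h^2(h\ddot w-\varepsilon^2h''w)$. Hence

$$\ddot w=\Delta w+f,\qquad f=\varepsilon^2\big(b_2(\varepsilon s)w+b_4(\varepsilon s)w^3\big). \tag{2.1}$$

The coefficients $b_2=h''/h$ and $b_4(\varepsilon s)=(a/c^3)(\varepsilon t)$ are bounded with all their derivatives. Moreover,

$$I=\varepsilon^2E\,(1+O(\varepsilon)),\qquad E=\tfrac12\big(\|\dot w\|^2+\|\nabla w\|^2\big). \tag{2.2}$$

The map $w\mapsto w^3$ is Lipschitz from bounded subsets of $H_0^1$ to $L^2$, so the solution persists while $E$ is bounded. In Sections 2–5 we work on an interval where $E\le E(0)+1$. The resulting estimates give $E-E(0)=o(1)$ on the time ranges claimed, so this assumption is removed by continuity.

The Hamiltonian

$$H=E-\varepsilon^2\sum_{r=2,4}\frac{b_r(\varepsilon s)}r\int_Qw^r$$

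satisfies $\dot H=-\varepsilon^3\sum_r r^{-1}b_r'\int_Qw^r$. Therefore

$$|E(s)-E(0)|\lesssim\varepsilon^2+\varepsilon^3s. \tag{2.3}$$

This already gives the first bound in Theorem 1, and it holds on any bounded domain. The work lies in passing the time scale $\varepsilon^{-3}$.

### Notation

Put $\lambda_i=\pi^2/\ell_i^2$. For $n,p\in\mathbb R^d$ write $p\cdot n=\sum\lambda_ip_in_i$ and $|n|^2=n\cdot n$. The normalized Dirichlet eigenfunctions and their frequencies are

$$e_j=\prod_i\sqrt{2/\ell_i}\,\sin(\pi j_ix_i/\ell_i),\qquad\omega_j=|j|,\qquad j\in\mathbb N^d,\quad\mathbb N=\{1,2,\dots\}.$$

For $r\in\{2,4\}$, let $\mathcal Q_r$ consist of the ordered tuples $q=((j^1,\sigma_1),\dots,(j^r,\sigma_r))$, with $\sigma_i=\pm1$, such that

$$T_q:=\int_Qe_{j^1}\cdots e_{j^r}\ne0.$$

Elements of $\mathcal Q_4$ are called *quartets*. Set

$$\Omega_q=\sum_i\sigma_i\omega_{j^i},\qquad|q|_\infty=\max_i|j^i|_\infty.$$

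We have $|T_q|\lesssim1$. Every $q$ has a *lift*: vectors $n^i\in\mathbb Z^d$, obtained from $j^i$ by changing signs of coordinates, with $\sum_i n^i=0$.

Passing to lifts, and using Hölder's inequality and $H^1(\mathbb T^d)\subset L^6(\mathbb T^d)$, gives

$$\sum_{q\in\mathcal Q_r}y_{j^1}\prod_{i=2}^r\frac{x_{j^i}}{\omega_{j^i}}\lesssim\|y\|_{\ell^2}\|x\|_{\ell^2}^{r-1}\qquad(x,y\ge0). \tag{2.4}$$

For a set $S$ of quartets, define

$$\|S\|=\sup\Big\{\sum_{q\in S}\prod_{i=1}^4\frac{x_{j^i}}{\omega_{j^i}}:\ x\ge0,\ \|x\|_{\ell^2}\le1\Big\}.$$

Given other real numbers $\omega_j^*$, we write $\Omega_q^*=\sum_i\sigma_i\omega^*_{j^i}$.

**Proposition 5.** Fix $\alpha_0>0$. Let $\varepsilon^{1-\alpha_0}\le\gamma<\min_j\omega_j$, and suppose that $|\omega_j^*-\omega_j|\le\eta\le1$ for all $j$. Put

$$S=\{q\in\mathcal Q_4:|\Omega_q|\le\gamma,\ \Omega_q^*\ne0\}.$$

Then

$$|E(s)-E(0)|\lesssim\eta+\varepsilon^2+s(\gamma+\eta)\big(\varepsilon^2\|S\|+\varepsilon^4/\gamma\big).$$

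*Proof.* Let $w_j,f_j$ be the coefficients of $w,f$ in the basis $(e_j)$, and put $\xi_j^\pm=\omega_jw_j\mp i\dot w_j$. Then $\dot\xi_j^\pm=\pm i(\omega_j\xi_j^\pm-f_j)$. Define

$$E^*=\frac12\sum_j\frac{\omega_j^*}{\omega_j}|\xi_j^+|^2,\qquad M_q=T_q\prod_k\frac{\xi_{j^k}^{\sigma_k}}{2\omega_{j^k}}.$$

We have $|E^*-E|\lesssim\eta$. Also $\dot M_q=i\Omega_qM_q+N_q$, where $N_q$ collects the terms containing $f$. Since $\|f\|\lesssim\varepsilon^2$, estimate (2.4) gives

$$\sum_q|q|_\infty|M_q|\lesssim1,\qquad\sum_q|N_q|\lesssim\varepsilon^2.$$

These bounds justify summing the identities below after integration in time.

Expanding $\dot E^*=\sum_j(\omega_j^*/\omega_j)\dot w_jf_j$ and symmetrizing, we obtain

$$\dot E^*=\varepsilon^2\sum_{r=2,4}\frac{b_r(\varepsilon s)}r\sum_{q\in\mathcal Q_r}i\Omega_q^*M_q. \tag{2.5}$$

Choose an integer $m\ge1/\alpha_0$. For $q\in\mathcal Q_r$ with $|\Omega_q|>\gamma$, set

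$$\psi_q=\sum_{n=0}^m\Big(\frac{i\varepsilon}{\Omega_q}\Big)^nb_r^{(n)}(\varepsilon s).$$

Then $|\psi_q|\lesssim1$, and a telescoping sum gives

$$\dot\psi_q+i\Omega_q\psi_q=i\Omega_qb_r+\varepsilon\Big(\frac{i\varepsilon}{\Omega_q}\Big)^mb_r^{(m+1)}=i\Omega_qb_r+O(\varepsilon^2).$$

For these tuples, $|\Omega_q^*/\Omega_q|\le1+4\eta/\gamma$. The corrector

$$F=\varepsilon^2\sum_{r=2,4}\frac1r\sum_{q\in\mathcal Q_r,\ |\Omega_q|>\gamma}\frac{\Omega_q^*}{\Omega_q}\psi_qM_q$$

therefore satisfies $|F|\lesssim\varepsilon^2+\eta$. Its derivative equals the part of (2.5) with $|\Omega_q|>\gamma$, up to $O(\varepsilon^4(1+\eta/\gamma))$.

A pair $q\in\mathcal Q_2$ with $|\Omega_q|\le\gamma$ has equal modes and opposite signs, so $\Omega_q^*=0$. On $S$ we have $|\Omega_q^*|\le\gamma+4\eta$. Hence

$$|\dot E^*-\dot F|\lesssim(\gamma+\eta)\big(\varepsilon^2\|S\|+\varepsilon^4/\gamma\big),$$

and integration finishes the proof. ∎

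## 3. Almost-resonant quartets with a high frequency

Call a quartet *trivial* if it splits into two pairs of the form $(j,+),(j,-)$. A trivial quartet has $\Omega_q^*=0$ for every choice of $\omega^*$.

To estimate $\|S\|$ for a permutation-invariant set $S$, we pass to lifts and split them into *blocks*. In a block the signs $\sigma_i$ are fixed, and $K_i\le|n^i|_\infty<2K_i$ with dyadic $K_i\ge1$. By symmetry we may assume $K_1\ge K_2\ge K_3\ge K_4$. Since $\sum n^i=0$, we have $K_2\asymp K_1$.

Let $\mathcal N_{13}$ be the largest number of pairs $(n^1,n^3)$ that complete a given $(n^2,n^4)$ to an element of the block. Define $\mathcal N_{24}$ in the same way. Apply Cauchy–Schwarz to the two factors $x_{j^1}x_{j^3}$ and $x_{j^2}x_{j^4}$. This shows that the block contributes at most a constant times

$$\frac{(\mathcal N_{13}\mathcal N_{24})^{1/2}}{K_1^2K_3K_4} \tag{3.1}$$

to $\|S\|$.

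**Lemma 6.** Let $d\in\{2,3\}$, let $\gamma$ be small, and let $1\le K\le\gamma^{-1/2}$. The set $S(\gamma,K)$ of nontrivial quartets with $|\Omega_q|\le\gamma$ and $|q|_\infty\ge K$ satisfies

$$\|S(\gamma,K)\|\lesssim K^{-2}\log^2(2K),$$

uniformly for side lengths in a compact subset of $(0,\infty)$.

*Proof.* Fix $(n^2,n^4)$ occurring in a block, and put

$$p=-n^2-n^4,\qquad x=-\sigma_2|n^2|-\sigma_4|n^4|,\qquad D=|p|+|x|.$$

If $p=0$ and $\sigma_2=-\sigma_4$, then $n^1=-n^3$, and $|\Omega_q|\le\gamma$ forces $\sigma_1=-\sigma_3$. The quartet would then be trivial. In every other case $D\gtrsim1$.

Write $n=n^3$ and $y=\sigma_3|n|+\sigma_1|p-n|$, so that $|y-x|\le\gamma$. The identity $(y-\sigma_3|n|)^2=|p-n|^2$ gives

$$|p|^2-2p\cdot n-x^2=-2\sigma_3x|n|+O(\gamma DK_3).$$

Squaring, we find

$$P(n):=\big(|p|^2-2p\cdot n-x^2\big)^2-4x^2|n|^2=O(\gamma D^2K_3^2). \tag{3.2}$$

The quadratic part of $P$ is $P_2(n)=4(p\cdot n)^2-4x^2|n|^2$. Since $d\ge2$, both $4(|p|^2-x^2)$ and $-4x^2$ are eigenvalues of this form. Its norm is therefore $\gtrsim D^2$. By polarization, $|P_2(v)|\gtrsim D^2$ for some $v$ that is a coordinate vector or a sum of two distinct coordinate vectors.

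On a lattice line $n_0+\mathbb Zv$, condition (3.2) confines the parameter to within $O(\gamma^{1/2}K_3)$ of one of two complex roots. Only $O(K_3^{d-1})$ such lines meet the set $|n|_\infty<2K_3$. Hence

$$\mathcal N_{13}\lesssim K_3^{d-1}(1+\gamma^{1/2}K_3).$$

The same argument bounds $\mathcal N_{24}$, with $K_4$ in place of $K_3$. As $d\le3$, expression (3.1) is $\lesssim K_1^{-2}+\gamma^{1/2}K_1^{-1}$. There are $O(\log^2(2K_1))$ blocks for each $K_1$. Summing over dyadic $K_1\ge K/2$ proves the lemma. ∎

## 4. Proof of Theorem 1

The next lemma makes all almost-resonances up to a polynomial cutoff exact. It exploits the fact that all frequencies are algebraic functions of the $d$ parameters $\lambda_i$.

**Lemma 7.** For every $\alpha_1>0$ there are $\alpha_0\in(0,\alpha_1]$ and $\varepsilon_0>0$ with the following property. Let $\varepsilon\le\varepsilon_0$ and $\lambda\in[\,|\log\varepsilon|^{-1},|\log\varepsilon|\,]^d$. Then there are $\alpha\in[\alpha_0,\alpha_1]$ and real numbers $\omega_j^*$ such that, with $\gamma=\varepsilon^{1-\alpha}$ and $K=\varepsilon^{-4\alpha}$:

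(a) $|\omega_j^*-\omega_j|\le\gamma K$ whenever $|j|_\infty\le K$;

(b) $\Omega_q^*=0$ for every quartet with $|q|_\infty\le K$ and $|\Omega_q|\le\gamma$.

*Proof.* Suppose not. Then for every large $n$ there is an admissible pair $(\varepsilon_n,\lambda^{(n)})$, with $\varepsilon_n\le1/n$, for which no $\alpha\in[1/n,\alpha_1]$ works.

Fix a nonprincipal ultrafilter. Let $\varepsilon,\lambda$ be the classes of these sequences in the ultrapower ${}^*\mathbb R$, which is a real closed field. Modes now range over ${}^*\mathbb N^d$, and "real" means an ordinary real number.

*Step 1: a field of numbers of subpolynomial size.* We use the standard construction of a coefficient field. Define

$$\mathcal O=\{x:|x|\le\varepsilon^{-\beta}\text{ for every real }\beta>0\},$$

$$\mathfrak m=\{x:|x|\le\varepsilon^{\beta}\text{ for some real }\beta>0\}.$$

Then $\mathcal O$ is a convex subring of ${}^*\mathbb R$, and its units are the elements of $\mathcal O\setminus\mathfrak m$.

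Every nonzero element of $\mathcal Z={}^*\mathbb Z\cap\mathcal O$ is a unit, so the fraction field of $\mathcal Z$ lies in $\mathcal O$. By Zorn's lemma, there is a maximal subfield $\mathbb F\subset\mathcal O$ containing $\mathcal Z$.

Suppose $x\in{}^*\mathbb R$ is a root of a monic polynomial over $\mathbb F$. The usual bound for roots gives $x\in\mathcal O$. Thus $\mathbb F[x]$ is a subfield of $\mathcal O$, and $x\in\mathbb F$ by maximality. Hence $\mathbb F$ is real closed.

We claim that $\mathcal O=\mathbb F+\mathfrak m$. If $x\in\mathcal O\setminus(\mathbb F+\mathfrak m)$, then $x-y$ and $(x-y)^2+z^2$ are units for all $y,z\in\mathbb F$. Every nonzero polynomial over $\mathbb F$ is a constant times a product of such factors, so its value at $x$ is a unit. Thus $\mathbb F(x)\subset\mathcal O$, contradicting maximality.

*Step 2: reduction to finite dimension.* Each $\lambda_i$ is a positive unit. By Step 1, we can write $\lambda_i=\tilde\lambda_i(1+\zeta_i)$ with $0<\tilde\lambda_i\in\mathbb F$ and $\zeta_i\in\mathfrak m$. Choose an ordinary integer $m\ge1$ such that $|\zeta|_\infty^m\le\varepsilon$. Then

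$$\omega_j=\tilde\omega_j\Big(1+\sum_it_{ji}\zeta_i\Big)^{1/2},\qquad\tilde\omega_j=\Big(\sum_i\tilde\lambda_ij_i^2\Big)^{1/2},\qquad t_{ji}=\frac{\tilde\lambda_ij_i^2}{\tilde\omega_j^2}\in[0,1].$$

Let $X$ be the vector of all monomials in $\zeta$ of degree less than $m$. Its length is an ordinary integer. Taylor's formula gives

$$\omega_j=\langle U_j,X\rangle+O(\varepsilon\tilde\omega_j),\qquad|U_j|_\infty=O(\tilde\omega_j), \tag{4.1}$$

with real implied constants independent of $j$. Here $\langle\cdot,\cdot\rangle$ is the standard scalar product. Each entry of $U_j$ is a rational multiple of $\tilde\omega_j$ times a monomial in the $t_{ji}$. If $j\in\mathcal Z^d$, these entries belong to $\mathbb F$, because $\mathbb F$ is real closed.

*Step 3: projection.* Call a quartet *critical* if $|q|_\infty\in\mathcal O$ and $\Omega_q\in\varepsilon\mathcal O$. For a critical $q$, the vector $U_q=\sum_i\sigma_iU_{j^i}$ has entries in $\mathbb F$. By (4.1), it satisfies $\langle U_q,X\rangle\in\varepsilon\mathcal O$.

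Choose among these vectors a basis $V_1,\dots,V_p$ of their $\mathbb F$-span. Since $\mathbb F$ is ordered, their Gram matrix $G$ is invertible over $\mathbb F$. In particular, $G^{-1}$ has entries in $\mathcal O$. Therefore

$$X'=\sum_{k,l=1}^p(G^{-1})_{kl}\langle V_l,X\rangle V_k$$

has entries in $\varepsilon\mathcal O$. Moreover, $X-X'$ is orthogonal to $U_q$ for every critical $q$.

Define $\omega_j^*=\langle U_j,X-X'\rangle$ for all $j$. This family is internal, since it is given by one formula with finitely many parameters. It satisfies $\Omega_q^*=0$ for every critical $q$. By (4.1), there is a single $\rho\in\mathcal O$ such that

$$|\omega_j^*-\omega_j|\le\rho\,\varepsilon|j|_\infty\qquad\text{for all }j.$$

Thus (a) holds for every real $\alpha>0$.

*Step 4: a polynomial range.* Consider the internal set

$$\big\{\lceil\max(|q|_\infty,|\Omega_q|/\varepsilon)\rceil:\ \Omega_q^*\ne0\big\}\subset{}^*\mathbb N.$$

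If it is empty, take $\alpha=\alpha_1$. Otherwise it has a least element $W$. A quartet attaining $W$ is not critical, so $W>\varepsilon^{-\beta}$ for some real $\beta>0$. Then (b) holds with $\alpha=\min(\alpha_1,\beta/5)$.

By Łoś's theorem, (a) and (b) can be satisfied for $(\varepsilon_n,\lambda^{(n)})$, with this fixed real $\alpha$, for infinitely many $n$. Taking $n>1/\alpha$ gives a contradiction. ∎

**Proof of Theorem 1.** Apply Lemma 7 with $\alpha_1=\delta/5\le1/10$. For small $\varepsilon$, the lemma covers all boxes with side lengths in a given compact set. Put $\omega_j^*=\omega_j$ for $|j|_\infty>K$.

Proposition 5 applies with $\eta=\gamma K=\varepsilon^{1-5\alpha}$. By (b), its set $S$ is contained in $S(\gamma,K)$. Since $\alpha\le1/10$, we have $K\le\gamma^{-1/2}$. Lemma 6 therefore gives $\|S\|\lesssim K^{-3/2}=\varepsilon^{6\alpha}$. It follows that

$$|E(s)-E(0)|\lesssim\varepsilon^{1-5\alpha}+s\big(\varepsilon^{3+\alpha}+\varepsilon^{4-4\alpha}\big)\lesssim\varepsilon^{1-\delta}+s\varepsilon^{3+\alpha_0}.$$

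Take $\theta=\alpha_0/2$. For $s\lesssim\varepsilon^{-3-\theta}$, the right side is $O(\varepsilon^\theta)$, which closes the continuity argument. The theorem now follows from (2.2) and (2.3). ∎

## 5. Proof of Theorem 2

Write $\mathsf d(n)$ for the number of divisors of $n$. We use the standard bound $\mathsf d(n)\lesssim_\delta n^\delta$.

**Lemma 8.** On a box as in Theorem 2, for every $\delta>0$ and small $\gamma$,

$$\big\|\{q\in\mathcal Q_4:0<|\Omega_q|\le\gamma\}\big\|\lesssim_\delta\gamma^{1/2-\delta}.$$

*Proof.* Multiplying all frequencies by a constant, we may assume that the $\lambda_i$ are integers. By Lemma 6, the quartets with $|q|_\infty\ge\gamma^{-1/4}$ contribute $O(\gamma^{1/2}|\log\gamma|^2)$. It remains to treat $O(|\log\gamma|^4)$ blocks with $K_1\le\gamma^{-1/4}$.

For such a block, put $Y=\gamma K_1^4K_3^2K_4$. We will prove

$$\mathcal N_{13},\ \mathcal N_{24}\lesssim\gamma^{-\delta/2}\,Y^{1/2}. \tag{5.1}$$

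This bounds (3.1) by a constant times $\gamma^{1/2-\delta/2}K_4^{-1/2}$, and so proves the lemma.

Write $v_i=\sigma_i|n^i|$, $A_i=v_i^2\in\mathbb N$ and $\Omega=\sum v_i$. Fix $(n^2,n^4)$ occurring in the block, and put

$$x=v_2+v_4,\qquad x'=v_2-v_4,\qquad D=A_2A_4.$$

To each completing pair $(n^1,n^3)$, associate the integer polynomial

$$\Pi(y)=\prod_{\pm,\pm}(y\pm v_1\pm v_3)=y^4-2(A_1+A_3)y^2+(A_1-A_3)^2.$$

*Step 1: $D$ is not a square.* The factors of $\Pi(x)$ are

$$\Omega,\qquad\Omega-2v_1,\qquad\Omega-2v_3,\qquad2x-\Omega.$$

None of them vanishes. For the last one, note that either $x=0$ or $|x|\gtrsim1/K_1\gg\gamma$. Hence

$$0<|\Pi(x)|\lesssim\gamma K_1^2K_3\le\gamma^{1/4}. \tag{5.2}$$

So $\Pi(x)$ is not an integer, and neither is $x^2=A_2+A_4\pm2\sqrt D$. Thus $D$ is not a square. In particular, $p=-n^2-n^4\ne0$.

*Step 2: counting the pairs $(A_1,A_3)$.* The number $\Pi(x)$ lies in $\mathbb Z[\sqrt D]$, and its conjugate is $\Pi(x')$. Two factors of $\Pi(x')$ are $\Omega-2v_4$ and $\Omega-2v_4-2v_3$. Therefore

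$$|\Pi(x')|\lesssim K_1^2K_3K_4. \tag{5.3}$$

The conjugate pairs $(z,z')$ with $z\in\mathbb Z[\sqrt D]$ form a planar lattice of covolume $2\sqrt D$. Its nonzero points satisfy $|zz'|\ge1$. A suitable map $(z,z')\mapsto(kz,z'/k)$ sends the rectangle given by (5.2) and (5.3) into a disc of radius $O(\sqrt Y)$. This map preserves the covolume, and all nonzero vectors of the image lattice have length at least $1$.

Such a lattice has $O(R+R^2/\sqrt D)$ nonzero points in the centred disc of radius $R$. Indeed, this is immediate if those points are collinear, and otherwise it follows from Pick's formula for their convex hull.

Since $Y\le K_3^2K_4\lesssim D$, there are $O(\sqrt Y)$ possible values of $\Pi(x)$. As $x^2$ is irrational, each value determines $A_1+A_3$ and $(A_1-A_3)^2$. So there are $O(\sqrt Y)$ possible pairs $(A_1,A_3)$.

*Step 3: counting the vectors.* Given $(A_1,A_3)$, the vector $n=n^3$ satisfies

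$$|n|^2=A_3,\qquad2p\cdot n=|p|^2+A_3-A_1.$$

For $d=2$ there are at most two solutions.

For $d=3$, eliminate one coordinate using the linear equation, clear denominators and complete squares. The solutions then inject into the integer solutions of an equation $X_1^2+D_1X_2^2=m$, where $D_1\ge1$ and $m$ are integers and $|m|\le\gamma^{-C}$. For $m\le0$ there is at most one solution. For $m>0$ there are at most $6\,\mathsf d(m)$, since an imaginary quadratic field has at most $\mathsf d(m)$ ideals of norm $m$ and at most six units. This proves (5.1) for $\mathcal N_{13}$.

For $\mathcal N_{24}$, exchange the pairs $(1,3)$ and $(2,4)$. The bounds (5.2) and (5.3) become $\gamma K_1^2K_4$ and $K_1^2K_3^2$. Their product is again $Y$, and $Y\lesssim A_1A_3$, so the same argument applies. ∎

**Proof of Theorem 2.** Apply Proposition 5 with $\omega^*=\omega$, $\eta=0$ and $\gamma=\varepsilon^{1-\delta/6}$. Lemma 8 gives $\gamma\|S\|\lesssim\gamma^{3/2-\delta/4}\le\varepsilon^{3/2-\delta/2}$. Hence

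$$|E(s)-E(0)|\lesssim\varepsilon^2+s\varepsilon^{7/2-\delta/2}.$$

This is $o(1)$ for $s\lesssim\varepsilon^{-7/2+\delta}$. The theorem follows from (2.2). ∎

## 6. Proof of Theorem 3

We construct a chain of modes whose consecutive frequencies differ by about $\varepsilon/2$. A slowly oscillating coefficient $a(\varepsilon t)$ can resonate with these differences. In the presence of suitable auxiliary modes, it moves the amplitude up the chain one step at a time.

### 6.1. The boxes

Every mode is a positive integer multiple of a unique primitive vector $p\in\mathbb N^d$. We say that it lies on the *ray* of $p$. By grouping modes on the same ray, a signed sum of frequencies can be written as $\sum_pm_p\omega_p$ with $m_p\in\mathbb Z$. The sum *cancels on rays* if all $m_p$ vanish.

**Lemma 9.** For almost every $\lambda$, every signed sum of six frequencies that does not cancel on rays satisfies

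$$\Big|\sum_{i=1}^6\sigma_i\omega_{j^i}\Big|\gtrsim_\lambda L^{-703},\qquad L=\max_i|j^i|_\infty.$$

*Proof.* Write the sum as $\sum_{k=1}^rm_k\omega_{p^k}$, with $1\le r\le6$, distinct primitive $p^k$, and $m_k\ne0$. The product of $\sum_k\pm m_k\omega_{p^k}$ over all choices of signs is an integer polynomial $P(\lambda)$ of degree at most $32$.

This polynomial is nonzero. Otherwise one of its factors would vanish on the whole positive orthant, by analyticity. The linear forms $\lambda\mapsto\omega_{p^k}^2$ are pairwise non-proportional. Restricting to a generic half-line in the orthant would therefore give

$$\sum_kc_k\sqrt{t+t_k}=0\qquad(t>0),$$

with nonzero $c_k$ and distinct $t_k>0$. This identity extends to $t>-\min_kt_k$. At that endpoint exactly one term has an unbounded derivative, a contradiction.

The multivariate Remez inequality [9] states that, for a polynomial of degree $k$, a convex body $\mathcal B$ and a subset $\mathcal A\subset\mathcal B$ of positive measure,

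$$\sup_{\mathcal B}|P|\le(4d|\mathcal B|/|\mathcal A|)^k\sup_{\mathcal A}|P|.$$

On a fixed cube $\mathcal B$, our nonzero integer polynomials satisfy $\sup_{\mathcal B}|P|\gtrsim1$. Hence $\{\lambda\in\mathcal B:|P(\lambda)|\le L^{-640}\}$ has measure $O(L^{-20})$.

There are $O(L^{18})$ sums for each $L$. By the Borel–Cantelli lemma, almost every $\lambda$ satisfies $|P(\lambda)|\gtrsim_\lambda L^{-640}$ for all of them. Each of the at most $63$ other factors of $P$ is $O(L)$, which proves the claim. ∎

Fix such a $\lambda$. All constants in the rest of this section may depend on it.

### 6.2. The chain

Let $M=\lceil8\varepsilon^{-8}\rceil$ and $R_m=\varepsilon^{-5}+m\varepsilon/2$ for $0\le m\le M$. We choose modes $k^m$ such that

$$k_1^m\equiv k_2^m\equiv(-1)^m\pmod4,\qquad\gcd(k_1^m,k_2^m)=1,\qquad\omega_{k^m}=R_m+O(\varepsilon^{5/4}). \tag{6.1}$$

If $d=3$, we take $k_3^m=1$.

First choose $k_1^m$ in the required residue class with

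$$\chi_m:=R_m/\sqrt{\lambda_1}-k_1^m\in[4,8).$$

Let $y>0$ be the real second coordinate that would give frequency exactly $R_m$. Then $\lambda_2y^2=2\sqrt{\lambda_1}R_m\chi_m+O(1)$.

By Möbius inversion, the number of integers in $[y,y+R_m^{1/4}]$ that lie in the required class and are coprime to the odd number $k_1^m$ is

$$\frac{R_m^{1/4}}4\,\frac{\varphi(k_1^m)}{k_1^m}+O(\mathsf d(k_1^m)).$$

This is positive for small $\varepsilon$, by the divisor bound and $\varphi(n)/n\ge1/\mathsf d(n)$. Let $k_2^m$ be one of these integers. The frequency error is $O(R_m^{-1/4})$, which proves (6.1).

For consecutive modes $j=k^{m-1}$ and $k=k^m$, the construction gives

$$\nu_m:=\omega_k-\omega_j\in[\varepsilon/4,\varepsilon],\qquad|k_1-j_1|\lesssim1,\qquad\frac{k_i}{j_i}\in(\tfrac12,2)\setminus\{1\}\quad(i=1,2). \tag{6.2}$$

Define the *auxiliary mode* $p^m$ by $p_i^m=|k_i-j_i|/2$ for $i=1,2$, and $p_3^m=1$ if $d=3$. Its first two coordinates are odd, with $p_1^m\lesssim1$ and $p_2^m\lesssim\varepsilon^{-7/2}$. Thus there are $O(\varepsilon^{-7/2})$ distinct auxiliary modes, and none of them belongs to the chain.

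### 6.3. The resonant Hamiltonian

Since $c=1$, we have $s=t$, $u=\varepsilon w$ and $I=\varepsilon^2E$. The equation is

$$\ddot w=\Delta w+\beta(t)w^3,\qquad\beta(t)=\varepsilon^2a(\varepsilon t).$$

Put $z_j=e^{-i\omega_jt}\xi_j^+/\sqrt{2\omega_j}$, $z_j^+=z_j$ and $z_j^-=\bar z_j$. Then $E=\sum_j\omega_j|z_j|^2$ and

$$\dot z=\beta(t)\sum_{q\in\mathcal Q_4}e^{i\Omega_qt}V_q(z),\qquad V_q=-i\partial_{\bar z}P_q,\qquad P_q=\frac{T_q}4\prod_{l=1}^4\frac{z_{j^l}^{\sigma_l}}{\sqrt{2\omega_{j^l}}}. \tag{6.3}$$

Three modes of a quartet determine the fourth up to $O(1)$ choices, and its two largest frequencies are comparable. On bounded subsets of $\ell^1$, it follows that

$$\sum_{|q|_\infty\ge L}\|V_q(z)\|_{\ell^1}\lesssim L^{-1}\quad(L\ge1),\qquad\sum_q\|DV_q(z)v\|_{\ell^1}\lesssim\|v\|_{\ell^1}. \tag{6.4}$$

Thus (6.3) is locally well posed in $\ell^1$. An $\ell^1$ solution has $w\in C_tL^\infty$, and hence $w^3\in C_tL^2$. If it has finite energy at one time, Duhamel's formula shows that it is the finite-energy solution.

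**Lemma 10.** Let $j=k^{m-1}$ and $k=k^m$. Then

$$Z_m:=\sum_{\Omega_q=\pm\nu_m}P_q=G_m(z)\,(z_k\bar z_j+z_j\bar z_k),\qquad G_m(z)=\sum_lg_{m,l}|z_l|^2,$$

with real, uniformly bounded coefficients $g_{m,l}$. Among all chain modes and auxiliary modes, only $l=p^m$ has $g_{m,l}\ne0$. Moreover, $|g_{m,p^m}|\gtrsim\varepsilon^{21/2}$.

*Proof.* If $\Omega_q=\nu_m$, then $\Omega_q-\omega_k+\omega_j$ cancels on rays, by Lemma 9. The vectors $j,k$ are distinct and primitive, so each of their rays contains a mode of $q$.

Suppose that all four modes lie on these two rays. There are two cases.

* If they split as three and one, the single mode is $j$ or $k$. The first coordinate of a lift gives $k_1\mid j_1$ or $j_1\mid k_1$. This contradicts (6.2).
* If they split as two and two, they are $nj,(n+1)j,n'k,(n'+1)k$ for some $n,n'\ge1$. A lift forces the sets $\{j_i,(2n+1)j_i\}$ and $\{k_i,(2n'+1)k_i\}$ to meet for $i=1,2$. By (6.2), this means $(2n+1)j_i=(2n'+1)k_i$ for both $i$. The coprime pairs $(j_1,j_2)$ and $(k_1,k_2)$ would then be equal, again a contradiction.

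So some mode lies on a third ray. Cancellation on that ray shows that $q$ is a permutation of $(k,+),(j,-),(l,+),(l,-)$. Counting the $24$ permutations gives the stated formula, with

$$g_{m,l}=\frac{3}{2\omega_l\sqrt{\omega_j\omega_k}}\int_Qe_je_ke_l^2.$$

This integral vanishes when $l$ lies on the ray of $j$ or $k$, by the first case above.

For $i=1,2$ we have

$$\int_0^\pi\sin(j_ix)\sin(k_ix)\sin^2(l_ix)\,dx=\frac\pi8\big(\mathbf 1_{2l_i=j_i+k_i}-\mathbf 1_{2l_i=|j_i-k_i|}\big).$$

Chain modes and auxiliary modes have odd $l_1,l_2$, and $l_3=1$ if $d=3$. Since $4\mid j_i+k_i$, only $l=p^m$ contributes among them. The lower bound follows from $\omega_{p^m}\lesssim\varepsilon^{-7/2}$ and $\omega_j,\omega_k\lesssim\varepsilon^{-7}$. ∎

### 6.4. Moving up the chain

At time $t_0=\varepsilon^{-2}$, prescribe $z_{k^0}=\varepsilon^{5/2}$, $z_p=\varepsilon^4$ for every auxiliary mode $p$, and $z_l=0$ otherwise. Then

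$$E(t_0)=1+O(\varepsilon),\qquad\|z(t_0)\|_{\ell^1}\lesssim\varepsilon^{1/2}.$$

The numbers $\bar G_m=G_m(z(t_0))=\varepsilon^8g_{m,p^m}$ satisfy $\varepsilon^{19}\le|\bar G_m|\le1$.

Set $L=\varepsilon^{-127}$ and $\mu=L^{-704}$. Starting at $t_0$, take consecutive intervals $J_1,\dots,J_M$ of lengths $|J_m|=\pi/(2\mu|\bar G_m|)$. Let $T$ be the final endpoint. Then

$$M\le\Theta:=\mu(T-t_0)\lesssim\varepsilon^{-27},\qquad T\le\varepsilon^{-10^5}.$$

Define $\beta_0(t)=2\mu\cos(\nu_mt)$ on $J_m$.

**Lemma 11.** Suppose that $\beta$ is continuous and $\int_{t_0}^T|\beta-\beta_0|\,dt\le\varepsilon^{100}$. Then the solution with these data exists on $[t_0,T]$, and $E(T)\ge\varepsilon^{-2}$.

*Proof.* Work on an interval where $\|z\|_{\ell^1}\le1$. Put $W_m=-i\partial_{\bar z}Z_m$. Define a continuous function $y$ by $y(t_0)=z(t_0)$ and $\dot y=\mu W_m(z)$ on $J_m$.

We first estimate $z-y$ from the integral form of (6.3), using (6.4). There are three errors.

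* Replacing $\beta$ by $\beta_0$ costs $O(\varepsilon^{100})$.
* The nonresonant terms with $|q|_\infty>L$ contribute $O(\Theta/L)$.
* The other nonresonant terms have phases $e^{i(\Omega_q\pm\nu_m)t}$ with $|\Omega_q\pm\nu_m|\gtrsim L^{-703}$, by Lemma 9. Integration by parts on each $J_m$ bounds their total by a constant times
$$\mu L^{703}\Big(M+\int\|\dot z\|_{\ell^1}\,dt\Big)\lesssim\mu L^{703}\Theta=\Theta/L.$$

Therefore $\|z-y\|_{\ell^1}\lesssim\varepsilon^{100}$. Using (6.4) again, we obtain

$$\dot y=\mu W_m(y)+O_{\ell^1}(\mu\varepsilon^{100})\qquad\text{on }J_m. \tag{6.5}$$

Write $j=k^{m-1}$ and $k=k^m$. By Lemma 10, for $l\ne j,k$ the component $W_m(y)_l$ is a purely imaginary multiple of $y_l$. Only the error in (6.5) can change $|y_l|$.

In particular, the moduli of the modes outside the chain change by $O(\Theta\varepsilon^{100})=O(\varepsilon^{73})$ in $\ell^1$ over the whole interval. The chain modes do not enter $G_m$, so $G_m(y)=\bar G_m+O(\varepsilon^{73})$. On $J_m$ we thus have

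$$\frac d{dt}\begin{pmatrix}y_j\\y_k\end{pmatrix}=-i\mu\bar G_m\begin{pmatrix}y_k\\y_j\end{pmatrix}+O(\mu\varepsilon^{73}).$$

The linear flow here is unitary. Over time $|J_m|$ it exchanges the two components, up to phases. Hence step $m$ acts on the moduli of the chain modes by exchanging $j$ and $k$, with an $\ell^1$ error $O(\mu|J_m|\varepsilon^{73})$. These errors add up to $O(\varepsilon^{46})$.

It follows that $\|z\|_{\ell^1}\lesssim\varepsilon^{1/2}$ throughout, so the solution extends to $T$ by continuity. At that time,

$$|z_{k^M}(T)|=\varepsilon^{5/2}+O(\varepsilon^{46})\ge\tfrac12\varepsilon^{5/2}.$$

Since $\omega_{k^M}\ge4\varepsilon^{-7}$, we conclude that $E(T)\ge\varepsilon^{-2}$. ∎

### 6.5. A single analytic coefficient

Let $\Gamma(\tau)=\pi^{-1/2}e^{-\tau^2}$, and define the entire function

$$a_\varepsilon(\tau)=2\mu\varepsilon^{-2}\sum_{m=1}^M\cos(\nu_m\tau/\varepsilon)\,(\Gamma*\mathbf 1_{\varepsilon J_m})(\tau).$$

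The intervals have disjoint interiors and $\nu_m\le\varepsilon$. Hence $|a_\varepsilon|\le C\mu\varepsilon^{-2}\le\varepsilon$ on $|\operatorname{Im}\tau|\le1$. For every interval $J$ we have $\|\Gamma*\mathbf 1_J-\mathbf 1_J\|_{L^1}\lesssim1$, so

$$\int_{t_0}^T|\varepsilon^2a_\varepsilon(\varepsilon t)-\beta_0(t)|\,dt\lesssim\mu M/\varepsilon=o(\varepsilon^{100}). \tag{6.6}$$

Put $N=10^5$ and $\mathcal W_\varepsilon=[\varepsilon^{-1},\varepsilon^{1-N}]$. This interval contains every $\varepsilon J_m$. For real $\tau$, the Gaussian tail bound gives

$$|a_\varepsilon(\tau)|\le\varepsilon\exp\big(-\operatorname{dist}(\tau,\mathcal W_\varepsilon)^2\big).$$

Choose $\varepsilon_1$ small, let $\varepsilon_{n+1}=\varepsilon_n^N$, and set $a=\sum_na_{\varepsilon_n}$. This function is bounded and holomorphic on $|\operatorname{Im}\tau|<1$, and real on $\mathbb R$. In particular, each of its derivatives is bounded on $\mathbb R$.

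The distance from $\mathcal W_{\varepsilon_n}$ to any other $\mathcal W_{\varepsilon_{n'}}$ is at least $1/(2\varepsilon_n)$. Therefore

$$|a-a_{\varepsilon_n}|\le e^{-1/(4\varepsilon_n^2)}\qquad\text{on }\mathcal W_{\varepsilon_n}.$$

Together with (6.6), this shows that Lemma 11 applies to $\beta(t)=\varepsilon^2a(\varepsilon t)$ for $\varepsilon=\varepsilon_n$. Thus $I(T)=\varepsilon^2E(T)\ge1$.

Finally, solve backwards from $t_0=\varepsilon^{-2}$ to $0$. Estimate (2.3) applies with time reversed. It shows that the solution exists on $[0,t_0]$ and that $E(0)=1+O(\varepsilon)$. Hence

$$\|\nabla u(0)\|+\|u_t(0)\|\le2\varepsilon\sqrt{E(0)}\le3\varepsilon.$$

This proves Theorem 3. ∎

## 7. Proof of Theorem 4

After decreasing $r$, we have $\operatorname{Re}c\ge c_0/2$ on the convex set $\Sigma_r$. The primitive $\phi(\tau)=\int_0^\tau c$ then satisfies $|\phi(\tau)-\phi(\tau')|\ge\frac12c_0|\tau-\tau'|$. It therefore has a holomorphic inverse on some $\Sigma_{r'}$. Renaming the width, we may assume that $b_2,b_4$ are bounded and holomorphic on $\Sigma_r$, with $r\le1$. Write $\vartheta=\varepsilon s$.

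It suffices to bound $E(s)-E(0)$ for the Galerkin truncations of (2.1), uniformly in their dimension. Indeed, by the local Lipschitz property, uniformly bounded Galerkin solutions converge to the solution in the energy norm on compact time intervals.

Let $y=(w,\dot w)$, and let $\|y\|_E$ be the complexified energy norm. The flow $U^t$ of $E$ is unitary. Because $d=1$, it has period $t_*=2\ell_1$.

Put $\rho=C_1\varepsilon$, with $C_1$ to be chosen, and $k_*=\lfloor r/(2\rho)\rfloor$. For $0\le k\le k_*$, define

$$\mathcal D_k=\{\|y\|_E<\|y(0)\|_E+3-k\rho\}\times\Sigma_{r-k\rho}.$$

For a holomorphic function $F(y,\vartheta)$, let $|F|_k$ be the supremum on $\mathcal D_k$ of the norm of its Hamiltonian vector field $X_F$ in $y$.

We transform the Hamiltonian successively into $E+Z_k+R_k$, where $Z_k$ is invariant under $U^t$ and

$$|R_k|_k\le C_02^{-k}\varepsilon^2,\qquad|Z_k|_k\le2C_0(1-2^{-k})\varepsilon^2. \tag{7.1}$$

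Initially $Z_0=0$ and $R_0=H-E$, and $C_0$ is independent of the truncation.

Given $Z=Z_k$ and $R=R_k$, set

$$\bar R=\frac1{t_*}\int_0^{t_*}R\circ U^t\,dt,\qquad\tilde R=R-\bar R,\qquad\chi=\frac1{t_*}\int_0^{t_*}t\,\tilde R\circ U^t\,dt.$$

Then $|\bar R|_k\le|R|_k$ and $|\chi|_k\lesssim|R|_k\ll\rho$. Integration by parts gives $\frac d{dt}\big|_{t=0}\chi\circ U^t=\tilde R$.

Let $\Phi^t$ be the flow of $\chi$ at fixed $\vartheta$. By antisymmetry of the Poisson bracket, $\frac d{dt}E\circ\Phi^t=-\tilde R\circ\Phi^t$. The time-dependent canonical map $\Phi^1$ therefore produces $Z_{k+1}=Z+\bar R$ and

$$R_{k+1}=(Z+R)\circ\Phi^1-(Z+R)-\int_0^1\big(\tilde R\circ\Phi^t-\tilde R+\varepsilon\,(\partial_\vartheta\chi)\circ\Phi^t\big)\,dt.$$

For $0\le t\le1$, the map $\Phi^t$ sends $\mathcal D_{k+1/2}$ into $\mathcal D_k$ and moves points by at most $|\chi|_k$. Cauchy's estimates and the identity $X_{F\circ\Phi}=(D\Phi)^{-1}X_F\circ\Phi$ give

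$$|F\circ\Phi^t-F|_{k+1}\lesssim\rho^{-1}|\chi|_k|F|_k,\qquad|(\partial_\vartheta\chi)\circ\Phi^t|_{k+1}\lesssim\rho^{-1}|\chi|_k.$$

The constants are independent of $k$ and of the dimension. Consequently,

$$|R_{k+1}|_{k+1}\le C\rho^{-1}(\varepsilon+C_0\varepsilon^2)|R_k|_k\le\tfrac12|R_k|_k$$

if $C_1$ is large and $\varepsilon$ is small. This proves (7.1) for all $k\le k_*$.

The composite transformation $\Psi$ is real on real arguments and is $O(\varepsilon^2)$-close to the identity. By the contraction principle, there is a real $\tilde y(0)$ with $\Psi(\tilde y(0),0)=y(0)$. Let $\tilde y$ evolve under the final Hamiltonian, so that $y(s)=\Psi(\tilde y(s),\varepsilon s)$.

Since $Z_{k_*}$ Poisson-commutes with $E$, we have $|\frac d{ds}E(\tilde y)|\lesssim2^{-k_*}\varepsilon^2$. For $s\le2^{k_*}$, the trajectory therefore stays in $\mathcal D_{k_*}$, and

$$|E(y(s))-E(y(0))|\lesssim\varepsilon^2.$$

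Since $k_*\asymp1/\varepsilon$ and $s\asymp t$, Theorem 4 follows from (2.2). ∎
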